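\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}

\title{On multisegments fixed by the Zelevinsky involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Zelevinsky involution acts on the irreducible representations of $p$-adic
general linear groups, and on the simple modules of affine Hecke algebras of
type $A$ at roots of unity. We determine its fixed points in both settings. To
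a multisegment we attach a symbol made of interlacing partitions, and we prove
that the involution reflects entries of the symbol independently of one
another. This gives an explicit parametrization of the fixed multisegments and
a product formula for their number.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field. By Zelevinsky's classification
\cite{Z1}, the complex irreducible smooth representations of the groups
$\GL_n(F)$ supported on a given cuspidal line are indexed by
\emph{multisegments}, that is, by finite multisets of intervals of integers.
These representations carry an involution which exchanges the trivial and the
Steinberg representations \cite{Z1,Au}. It induces an involution
$\m\mapsto\m^t$ on multisegments.

There is a parallel theory at roots of unity. When the parameter of the affine
Hecke algebra of type $A$ has order $e\geq2$, the labels are the
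\emph{aperiodic} multisegments modulo $e$, and the involution was studied by
B.~Leclerc, J.-Y.~Thibon and E.~Vasserot \cite{LTV}. It also appears in the
modular representation theory of $\GL_n(F)$ \cite{MS}. We write $e=\infty$ for
the first setting and treat both together.

Much work has gone into computing $\m^t$. For $e=\infty$, C.~M\oe glin and
J.-L.~Waldspurger gave a recursive algorithm \cite{MW}, recently adapted to
classical groups in \cite{LM}, and H.~Knight and A.~Zelevinsky gave a formula
in terms of network flows \cite{KZ}. For finite $e$ there are algorithms based
on crystals \cite{LTV,JL}. These methods decide whether a given multisegment
satisfies $\m^t=\m$, but they do not describe the set of solutions. As far as
we know, the following two questions have remained unanswered.
\begin{itemize}
\item Which multisegments are fixed by the Zelevinsky involution?
\item How many of them have a prescribed weight, that is, a prescribed cuspidal
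support or central character?
\end{itemize}

We answer both for every $e$. Let $\lambda^i$ be the
Robinson--Schensted--Knuth shape of the segments of $\m$ which contain $i$, and
let $\nu^i$ be the shape of those which contain both $i$ and $i+1$. We call the
family $(\lambda^i,\nu^i)$ the \emph{symbol} of $\m$. Our main result, Theorem
\ref{th:main}, says that the involution preserves every $\lambda^i$ and acts on
the other entries by
\[
\nu^i_j\ \longmapsto\ \min(\lambda^i_j,\lambda^{i+1}_j)
+\max(\lambda^i_{j+1},\lambda^{i+1}_{j+1})-\nu^i_j .
\]
The fixed multisegments are therefore indexed by the sequences $(\lambda^i)$
which satisfy a list of inequalities and parity conditions (Corollary
\ref{cor:fixed}). Their generating function is an infinite product (Theorem
\ref{th:count}). For $e=\infty$ we also remove the inequalities: a fixed
multisegment amounts to a lattice walk together with an arbitrary multiset of
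pairs of opposite steps of the walk (Theorem \ref{th:walk}).

The closest earlier results concern tableaux. The fixed points of evacuation
are counted by domino tableaux, as shown by J.~Stembridge \cite{Ste}.
A.~Berenstein and A.~N.~Kirillov \cite{BK} explained this by conjugating
evacuation to a product of commuting Bender--Knuth involutions, and Theorem
\ref{th:main} is a statement of the same kind. The Zelevinsky involution is
Kashiwara's involution \cite{KS,JL}, which is related to the crystal commutor
\cite{KT}. Together with \cite{CL,vL}, this suggests an indirect approach when
$e=\infty$. We do not use it, and we know of no counterpart for finite $e$. Our
proof uses the orbit calculations of H.~Kraft and C.~Procesi \cite{KP}. Reading
Robinson--Schensted shapes as Jordan types goes back to \cite{Ga,St}; see
\cite{GPT} for quiver representations. A different use of the
Robinson--Schensted--Knuth correspondence on multisegments is made in
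\cite{GL}, and periodic growth diagrams appear in \cite{La}.

Section \ref{sec:prel} fixes the notation and defines the involution. In
Section \ref{sec:symbol} we introduce the symbol and prove the main theorem.
Section \ref{sec:walk} gives the bijection with walks, and Appendix
\ref{app} contains the enumeration.

\section{Preliminaries: the Zelevinsky involution}\label{sec:prel}

A partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ is extended by zeros, and
$|\lambda|$ is its size. We write $\nu\prec\lambda$ or $\lambda\succ\nu$ if
$\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$. For a nilpotent
endomorphism $t$ of a finite dimensional space $W$, let $\kappa(t|W)$ be the
partition whose $j$-th part is the number of Jordan blocks of size at least
$j$. The sum of its first $k$ parts is $\dim\ker t^k$.

Fix $e\in\{2,3,\ldots\}\cup\{\infty\}$. Put $I=\Z/e\Z$, with $I=\Z$ if
$e=\infty$; in that case all references to translation by $e$ are to be
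ignored. A \emph{segment} is an interval of integers $\Delta=[a,b]$ with
$a\leq b$, and its length is $l(\Delta)=b-a+1$.

\begin{definition}
A \emph{multisegment} $\m$ is a multiset of segments which is invariant under
translation by $e$ and finite modulo this translation. We write $\m[a,b]$ for
the multiplicity of $[a,b]$. The \emph{weight} of $\m$ is $d=(d_i)_{i\in I}$,
where $d_i$ is the number of segments of $\m$ containing the integer $i$. We
call $\m$ \emph{aperiodic} if, for each $l\geq1$, some segment of length $l$
does not occur in $\m$.
\end{definition}

For $e=\infty$ every multisegment is aperiodic. For finite $e$, in examples we
write down one segment in each translation class.

Fix a weight $d$. Let $V=\bigoplus_{i\in I}V_i$ with $V_i=\C^{d_i}$, and put
\[
G=\prod_{i\in I}\GL(V_i),\qquad N=\sum_{i\in I}d_id_{i+1}.
\]
Throughout, $x$ and $y$ are endomorphisms of $V$ of degrees $1$ and $-1$
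respectively. The $G$-orbits of nilpotent $x$ are indexed by the multisegments
of weight $d$. Namely, $x$ has \emph{type} $\m$ if each $V_i$ has a basis
$(v_{\Delta,i})$, indexed by the segments $\Delta$ of $\m$ which contain $i$,
such that $v_{\Delta+e,i+e}=v_{\Delta,i}$ and
\begin{equation}\label{eq:basis}
xv_{\Delta,i}=
\begin{cases}
v_{\Delta,i+1}&\text{if } i+1\in\Delta,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The type of a nilpotent $y$ is defined as the type of its transpose $y^T$. The
set
\[
C_\m=\{(x,y)\mid x\text{ has type }\m,\ xy=yx\}
\]
is the conormal bundle of the orbit of type $\m$, so it is irreducible of
dimension $N$.

The multisegment $\m$ is aperiodic if and only if $y$ is nilpotent for all
$(x,y)\in C_\m$ \cite[\S15]{Lu}. Indeed, if $y$ is not nilpotent, then it is
invertible on a non-zero graded direct summand of $(V,x)$, and the type of that
summand is invariant under translation by $1$. Conversely, a summand made of
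all the segments of one length admits an invertible $y$.

\begin{definition}
For $\m$ aperiodic, $\m^t$ is the type of $y$ at a generic point of $C_\m$. We
call $\m$ \emph{fixed} if it is aperiodic and $\m^t=\m$.
\end{definition}

Put $\theta(x,y)=(y^T,x^T)$. Comparing dimensions, we get
\begin{equation}\label{eq:theta}
\theta\big(\overline{C_\m}\big)=\overline{C_{\m^t}},
\end{equation}
so $\m\mapsto\m^t$ is an involution on aperiodic multisegments. This geometric
definition is due to Zelevinsky \cite{Z2}. It agrees with the involution on
representations by \cite{MW} for $e=\infty$, and by \cite{KS,LTV,JL} for finite
$e$.

\section{From multisegments to symbols}\label{sec:symbol}

\subsection{The symbol of a multisegment}

For a sequence of partitions $(\lambda^i)_{i\in I}$ and $j\geq1$, put
\[
L^i_j=\max(\lambda^i_{j+1},\lambda^{i+1}_{j+1}),\qquad
U^i_j=\min(\lambda^i_j,\lambda^{i+1}_j).
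\]

\begin{definition}
A \emph{symbol} of weight $d$ is a family of partitions
$S=(\lambda^i,\nu^i)_{i\in I}$ with $|\lambda^i|=d_i$ and
$\lambda^i\succ\nu^i\prec\lambda^{i+1}$, that is,
\[
L^i_j\leq\nu^i_j\leq U^i_j\qquad(i\in I,\ j\geq1).
\]
Its \emph{reflection} $S^\dagger$ is the symbol obtained by replacing every
$\nu^i_j$ by $L^i_j+U^i_j-\nu^i_j$. We call $S$ \emph{tight} if for every $j$
there is an $i$ with $\nu^i_j=L^i_j$. We call it \emph{reduced} if both $S$ and
$S^\dagger$ are tight.
\end{definition}

For $e=\infty$ almost all the partitions are empty, so every symbol is reduced.

Let $\m$ be a multisegment. For $a\leq b$, let $P[a,b]$ be the finite multiset
of the segments of $\m$ which contain $[a,b]$. A submultiset is \emph{nested}
if, of any two of its members, one contains the other. Define $\Lambda[a,b]$ by
\[
\Lambda[a,b]_1+\cdots+\Lambda[a,b]_k=
\text{the largest size of a union of $k$ nested submultisets of }P[a,b].
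\]
Here repeated segments are treated as distinct members. By Greene's theorem
\cite{Gr}, $\Lambda[a,b]$ is a partition. It is the Robinson--Schensted--Knuth
shape of the matrix $(\m[a',b'])_{a'\leq a,\,b'\geq b}$, with $a'$ in
increasing order and $b'$ in decreasing order.

These shapes obey Fomin's local rule \cite{Fo,Kr}. Put
\[
\rho=\Lambda[a,b],\quad\sigma=\Lambda[a-1,b],\quad
\sigma'=\Lambda[a,b+1],\quad\tau=\Lambda[a-1,b+1].
\]
Then $\tau\prec\sigma\prec\rho$ and $\tau\prec\sigma'\prec\rho$, and for
$j\geq1$ we have
\begin{equation}\label{eq:local}
\begin{aligned}
\m[a,b]&=\rho_1-\max(\sigma_1,\sigma'_1),\\
\tau_j&=\min(\sigma_j,\sigma'_j)+\max(\sigma_{j+1},\sigma'_{j+1})-\rho_{j+1}.
\end{aligned}
\end{equation}

\begin{definition}
The \emph{symbol of} $\m$ is $S(\m)=(\lambda^i,\nu^i)_{i\in I}$, where
$\lambda^i=\Lambda[i,i]$ and $\nu^i=\Lambda[i,i+1]$.
\end{definition}

\begin{proposition}\label{prop:inj}
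The map $\m\mapsto S(\m)$ is injective, and every $S(\m)$ is tight.
\end{proposition}

\begin{proof}
The symbol gives $\Lambda$ on segments of lengths $1$ and $2$. The second line
of \eqref{eq:local} then gives it on all segments, by induction on the length,
and the first line recovers $\m$.

Suppose that for some $j$ we have $\nu^i_j>L^i_j$ for all $i$. We claim that
$\Lambda(\Delta)_j>\Lambda(\Delta')_{j+1}$ whenever $\Delta'\subset\Delta$ are
segments of lengths $l$ and $l+1$. For $l=1$ this is the hypothesis. Assume it
for $l$, and let $[a,b]$ have length $l$. In \eqref{eq:local} we have
$\min(\sigma_j,\sigma'_j)>\rho_{j+1}$, hence
$\tau_j>\max(\sigma_{j+1},\sigma'_{j+1})$. This is the claim for $l+1$. It
follows that $\Lambda(\Delta)\neq\emptyset$ for arbitrarily long $\Delta$,
which is impossible because the segments of $\m$ have bounded length.
\end{proof}

\begin{theorem}\label{th:main}
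The map $\m\mapsto S(\m)$ is a weight-preserving bijection from multisegments
to tight symbols. It restricts to a bijection from aperiodic multisegments to
reduced symbols, and for $\m$ aperiodic we have
\[
S(\m^t)=S(\m)^\dagger.
\]
\end{theorem}

The proof needs several lemmas and is given in Section \ref{sec:proof}. We
first state the consequence for fixed points.

\begin{definition}
A sequence of partitions $(\lambda^i)_{i\in I}$, with finitely many non-empty
terms, is \emph{balanced} if every $U^i_j-L^i_j$ is even and non-negative. A
balanced sequence is \emph{reduced} if for every $j$ there is an $i$ with
$U^i_j=L^i_j$. This is automatic for $e=\infty$.
\end{definition}

\begin{corollary}\label{cor:fixed}
The map $\m\mapsto(\Lambda[i,i])_{i\in I}$ is a bijection from the fixed
multisegments of weight $d$ to the reduced balanced sequences with
$|\lambda^i|=d_i$. Its inverse is computed by putting
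$\nu^i_j=(L^i_j+U^i_j)/2$ and applying \eqref{eq:local}.
\end{corollary}

\begin{proof}
We have $S=S^\dagger$ exactly when every $\nu^i_j$ is the midpoint of
$[L^i_j,U^i_j]$. Such a symbol is reduced exactly when its sequence
$(\lambda^i)$ is reduced.
\end{proof}

\begin{example}
Let $e=\infty$ and $\m=[1,3]+[2,4]+[3,3]+[4,4]$. Writing
$\lambda^1,\ldots,\lambda^4$ above $\nu^1,\nu^2,\nu^3$, we have
\begin{align*}
S(\m)&=\begin{pmatrix}(1)&&(1,1)&&(2,1)&&(2)\\&(1)&&(1,1)&&(1)&\end{pmatrix},\\
S(\m)^\dagger&=\begin{pmatrix}(1)&&(1,1)&&(2,1)&&(2)\\&(1)&&(1)&&(2)&\end{pmatrix}.
\end{align*}
Applying \eqref{eq:local} to the second array gives
$\m^t=[1,2]+[2,3]+2\,[3,4]$.
\end{example}

\begin{example}
Let $e=2$ and $\m=[0,2]$. Then $P[0,0]$ consists of $[0,2]$ and its translate
$[-2,0]$, so $\lambda^0=(1,1)$ and $\lambda^1=(1)$. We have $L^i_j=U^i_j$ for
all $i$ and $j$, so $\m$ is fixed.
\end{example}

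\begin{remark}
The map $[a,b]\mapsto[-b,-a]$ acts on symbols by replacing $\lambda^i$ with
$\lambda^{-i}$ and $\nu^i$ with $\nu^{-i-1}$. Its composite with
$\m\mapsto\m^t$ is the analogue of the Mullineux map for affine Hecke algebras
\cite{LTV}. So that involution too becomes a visible symmetry of the symbol.
\end{remark}

\subsection{Proof of the main theorem}\label{sec:proof}

Fix the weight $d$ and consider the variety
\[
\mathcal Z=\{(x,y)\mid xy=yx\text{ and }xy\text{ is nilpotent}\}.
\]
It contains every $C_\m$. We write $t=xy$. We cut $\mathcal Z$ into pieces by
looking at two adjacent spaces at a time.

Consider a pair of linear maps $x:W\to W'$ and $y:W'\to W$ with nilpotent
composites, and let $t$ denote both $yx$ and $xy$. Such a pair is a direct sum
of \emph{strings}, whose multiplicities determine its orbit under
$\GL(W)\times\GL(W')$ \cite[\S4]{KP}. A string has a basis lying alternately in
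$W$ and $W'$, in which each vector is sent to the next and the last is sent to
zero. For each $j\geq1$ there are four kinds:
\[
\begin{array}{c|ccc|c}
\text{multiplicity}&\dim W&\dim W'&\dim xW&\\ \hline
\alpha_j&j&j&j&x\text{ bijective}\\
\beta_j&j&j&j-1&y\text{ bijective}\\
\gamma_j&j&j-1&j-1&\\
\gamma'_j&j-1&j&j-1&
\end{array}
\]
In a string, $t$ has at most one Jordan block on each of $W$, $W'$ and $xW$.
Let $\mathcal O$ be the orbit of the pair, and let $\mathcal K$ and
$\mathcal K'$ be the conjugacy classes of $t|W$ and $t|W'$. By
\cite[Proposition 5.3]{KP},
\begin{equation}\label{eq:KP}
\dim\mathcal O=\tfrac12(\dim\mathcal K+\dim\mathcal K')+\dim W\dim W'
-\sum_j\gamma_j\gamma'_j .
\end{equation}
We call $\mathcal O$ \emph{pure} if $\gamma_j\gamma'_j=0$ for all $j$.

\begin{lemma}\label{lem:pure}
The partitions $\lambda=\kappa(t|W)$, $\nu=\kappa(t|xW)$ and
$\mu=\kappa(t|W')$ define a bijection from the pure orbits to the triples
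$\lambda\succ\nu\prec\mu$ with $|\lambda|=\dim W$ and $|\mu|=\dim W'$. The
inverse is given by
\begin{equation}\label{eq:ab}
\alpha_j=\nu_j-\max(\lambda_{j+1},\mu_{j+1}),\qquad
\beta_j=\min(\lambda_j,\mu_j)-\nu_j,\qquad
\gamma_j-\gamma'_j=\lambda_j-\mu_j.
\end{equation}
\end{lemma}

\begin{proof}
Put $n_j=\sum_{k>j}(\alpha_k+\beta_k+\gamma_k+\gamma'_k)$. The table gives
\begin{equation}\label{eq:n}
\nu_j=n_j+\alpha_j,\qquad\lambda_j=\nu_j+\beta_j+\gamma_j,\qquad
\mu_j=\nu_j+\beta_j+\gamma'_j.
\end{equation}
For a pure orbit we get $\min(\lambda_j,\mu_j)=\nu_j+\beta_j$ and
$\max(\lambda_j,\mu_j)=n_{j-1}$. This proves \eqref{eq:ab}, and hence the
interlacing.

Conversely, given a triple, \eqref{eq:ab} has a unique non-negative solution
with $\gamma_j\gamma'_j=0$ for all $j$. For this solution the sum defining
$n_j$ telescopes to $\max(\lambda_{j+1},\mu_{j+1})$, so \eqref{eq:n} holds.
\end{proof}

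For a symbol $S$ of weight $d$, let $Z_S$ be the set of $(x,y)\in\mathcal Z$
such that, for each $i$, the pair $x:V_i\to V_{i+1}$, $y:V_{i+1}\to V_i$ lies
in the pure orbit attached to $\lambda^i\succ\nu^i\prec\lambda^{i+1}$. The map
$\theta$ exchanges $\alpha_j$ with $\beta_j$ and preserves $\gamma_j$ and
$\gamma'_j$. So \eqref{eq:ab} gives
\begin{equation}\label{eq:dagger}
\theta(Z_S)=Z_{S^\dagger}.
\end{equation}

\begin{lemma}\label{lem:comp}
The map $S\mapsto\overline{Z_S}$ is a bijection from the symbols of weight $d$
to the irreducible closed subsets of $\mathcal Z$ of dimension $N$.
\end{lemma}

\begin{proof}
Partition $\mathcal Z$ into finitely many non-empty locally closed strata,
according to the orbits $\mathcal O_i$ of the pairs of maps between $V_i$ and
$V_{i+1}$. Let $Z$ be a stratum, and let $\mathcal K_i$ be the class of $t|V_i$
on it. The map $Z\to\prod_i\mathcal K_i$ is $G$-equivariant and its target is a
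single $G$-orbit.

Fix a point $(t_i)$ of the target. Above it, the equation $xy=yx$ separates
into the conditions $yx|V_i=t_i$ and $xy|V_{i+1}=t_{i+1}$, which involve only
the $i$-th pair. So the fibre is $\prod_iF_i$, where $F_i$ is the fibre of
$\mathcal O_i\to\mathcal K_i\times\mathcal K_{i+1}$ over $(t_i,t_{i+1})$. Each
$F_i$ is one orbit of the product of the centralizers of $t_i$ and $t_{i+1}$,
and these centralizers are connected. Hence the fibre is irreducible, and so is
$Z$. By \eqref{eq:KP},
\[
\dim Z=\sum_i\dim\mathcal K_i
+\sum_i(\dim\mathcal O_i-\dim\mathcal K_i-\dim\mathcal K_{i+1})
=N-\sum_{i,j}\gamma_j(\mathcal O_i)\,\gamma'_j(\mathcal O_i).
\]
Thus $\dim Z\leq N$, with equality exactly when every $\mathcal O_i$ is pure.
The description of the fibre also shows that every $Z_S$ is non-empty. By Lemma
\ref{lem:pure}, the strata of dimension $N$ are exactly the $Z_S$, and the
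result follows.
\end{proof}

In particular, for each multisegment $\m$ there is a unique symbol $S'(\m)$
with
\begin{equation}\label{eq:Sprime}
\overline{C_\m}=\overline{Z_{S'(\m)}}.
\end{equation}
The map $S'$ is injective. The union of the $C_\m$ is the closed subset of
$\mathcal Z$ on which $x$ is nilpotent. So the image of $S'$ is the set of
symbols $S$ such that $x$ is nilpotent on $Z_S$. The next two lemmas will show
that $S'=S$.

\begin{lemma}\label{lem:nil}
If $S$ is tight, then $x$ is nilpotent for every $(x,y)\in Z_S$.
\end{lemma}

\begin{proof}
There is nothing to prove for $e=\infty$, so let $e$ be finite. On finite
dimensional $\C[t]$-modules with $t$ nilpotent, consider the additive functors
\[
\Phi_j(W)=(\ker t\cap t^{j-1}W)/(\ker t\cap t^jW)\qquad(j\geq1).
\]
The dimension of $\Phi_j(W)$ is the number of Jordan blocks of size $j$. A
homomorphism between two Jordan blocks is killed by $\Phi_j$ unless it is an
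isomorphism between blocks of size $j$.

The map $x:V_i\to V_{i+1}$ is $\C[t]$-linear. Decomposing it into strings, we
see that its image under $\Phi_j$ has rank $\alpha_j=\nu^i_j-L^i_j$. As $S$ is
tight, for each $j$ this rank is zero for some $i$. Therefore
$\Phi_j(x^e|V_i)=0$ for all $i$ and $j$. So $x^e$ is not invertible on any
non-zero direct summand of $V_i$, and it is nilpotent by Fitting's lemma.
\end{proof}

We use the following consequence of the theorem of Gansner and Saks
(\cite{Ga}, see also \cite{BF}). Let $P$ be a finite poset, and let $t$ be an
endomorphism of a space with basis $(v_p)_{p\in P}$ which sends each $v_p$ into
the span of the $v_{p'}$ with $p'<p$. Then
\begin{equation}\label{eq:GS}
\dim\ker t^k\ \geq\ \text{the largest size of a union of $k$ antichains of }P.
\end{equation}
Their theorem gives equality for generic $t$, and \eqref{eq:GS} follows by
semicontinuity.

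\begin{lemma}\label{lem:dom}
Each partition in $S'(\m)$ has the same size as the corresponding partition in
$S(\m)$, and dominates it.
\end{lemma}

\begin{proof}
Let $(x,y)\in C_\m$ and $a\leq b$, and choose a basis as in \eqref{eq:basis}.
The space $W=x^{b-a}V_a$ is stable under $t$ and has basis
$(v_{\Delta,b})_{\Delta\in P[a,b]}$. Order segments by
\[
[a'',b'']<[a',b']\iff a''<a'\text{ and }b''<b'.
\]
The antichains of $P[a,b]$ for this order are its nested submultisets.

Let $\Delta=[a',b']\in P[a,b]$. Then $v_{\Delta,b}$ lies in
$\operatorname{im}x^{b-a'}\cap\ker x^{b'-b+1}$. Since $y$ commutes with $x$,
\[
tv_{\Delta,b}\in W\cap\operatorname{im}x^{b-a'+1}\cap\ker x^{b'-b}.
\]
This space is spanned by the $v_{\Delta',b}$ with $\Delta'\in P[a,b]$ and
$\Delta'<\Delta$. By \eqref{eq:GS}, $\kappa(t|W)$ dominates $\Lambda[a,b]$, and
both have size $\dim W$.

Now take $(x,y)$ in $C_\m\cap Z_{S'(\m)}$, which is non-empty by
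\eqref{eq:Sprime}. The partitions in $S'(\m)$ are $\kappa(t|V_i)$ and
$\kappa(t|xV_i)$, so it remains to take $[a,b]=[i,i]$ and $[a,b]=[i,i+1]$.
\end{proof}

For finite $e$, the matrix of $t$ in this proof need not be generic, because
its entries repeat under translation by $e$. We obtain equality by counting.

\begin{proof}[Proof of Theorem \ref{th:main}]
In weight $d$, let $\mathcal M$ be the set of multisegments, $\mathcal T$ the
set of tight symbols, and $\mathcal N$ the set of symbols $S$ such that $x$ is
nilpotent on $Z_S$. These sets are finite. By Proposition \ref{prop:inj}, $S$
embeds $\mathcal M$ in $\mathcal T$. By Lemma \ref{lem:nil},
$\mathcal T\subseteq\mathcal N$. Finally $S'$ is a bijection from $\mathcal M$
to $\mathcal N$. Hence $\mathcal T=\mathcal N$, and both $S$ and $S'$ are
bijections from $\mathcal M$ to $\mathcal T$.

For a symbol put $f(S)=\sum_{i,j}j(\lambda^i_j+\nu^i_j)$. By Lemma
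\ref{lem:dom} we have $f(S'(\m))\leq f(S(\m))$, with equality only if
$S'(\m)=S(\m)$. The two sides have the same sum over $\mathcal M$, namely the
sum of $f$ over $\mathcal T$. Therefore $S'=S$.

Now $\m$ is aperiodic if and only if $y$ is nilpotent on
$\overline{C_\m}=\overline{Z_{S(\m)}}$. By \eqref{eq:dagger} this means that
$S(\m)^\dagger\in\mathcal N=\mathcal T$, that is, that $S(\m)$ is reduced. In
this case \eqref{eq:theta} and \eqref{eq:dagger} give
\[
\overline{Z_{S(\m^t)}}=\overline{C_{\m^t}}=\theta\big(\overline{C_\m}\big)
=\overline{Z_{S(\m)^\dagger}},
\]
and $S(\m^t)=S(\m)^\dagger$ by Lemma \ref{lem:comp}.
\end{proof}

\section{From fixed multisegments to walks}\label{sec:walk}

In this section $e=\infty$. We solve the conditions of Corollary
\ref{cor:fixed} by passing to $2$-cores and $2$-quotients.

\begin{definition}
A \emph{walk} is a sequence of integers $h=(h_i)_{i\in\Z}$ with
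$h_i\equiv i\pmod2$, with steps $\varepsilon_i=h_{i+1}-h_i\in\{1,-1\}$, and
with $h_i\in\{0,1\}$ for all but finitely many $i$. A segment $[a,b]$ is
\emph{$h$-admissible} if $\varepsilon_{a-1}\neq\varepsilon_b$.
\end{definition}

We write $\binom h2=h(h-1)/2$ for every integer $h$.

\begin{theorem}\label{th:walk}
There is an explicit bijection between the fixed multisegments $\m$ and the
pairs $(h,\n)$, where $h$ is a walk and $\n$ is any multisegment made of
$h$-admissible segments. The weights $d$ of $\m$ and $c$ of $\n$ satisfy
\begin{equation}\label{eq:wt}
d_i=\binom{h_i}2+2c_i\qquad(i\in\Z).
\end{equation}
\end{theorem}

We need the abacus with two runners \cite[\S2.7]{JK}. Fix a parity. Partitions
$\lambda$ correspond bijectively to triples $(h,\xi,\eta)$, where $h$ is an
integer of that parity and $\xi,\eta$ are partitions, by the rule
\[
\{\lambda_j-j\mid j\geq1\}=X\sqcup Y,\qquad
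X_k=2(\xi_k-k)+h,\qquad Y_k=2(\eta_k-k)+1-h.
\]
Here $X=\{X_1>X_2>\cdots\}$, and similarly for $Y$. We have
\begin{equation}\label{eq:size}
|\lambda|=\binom h2+2|\xi|+2|\eta|.
\end{equation}

\begin{lemma}\label{lem:quot}
Let $\lambda$ and $\mu$ correspond to $(h,\xi,\eta)$ and $(h',\xi',\eta')$,
where $h$ and $h'$ have opposite parities. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $j\geq1$, the integer
$\min(\lambda_j,\mu_j)-\max(\lambda_{j+1},\mu_{j+1})$ is even and non-negative.
\item[(ii)] Either $h'=h+1$, $\xi\prec\xi'$ and $\eta\succ\eta'$, or else
$h'=h-1$, $\xi\succ\xi'$ and $\eta\prec\eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,Y$ and $X',Y'$ be the sets attached to $\lambda$ and $\mu$. List all the
numbers $\lambda_j-j$ and $\mu_j-j$ as $z_1\geq z_2\geq\cdots$, breaking ties
arbitrarily. Put $s_k=1$ if $z_k$ comes from $\mu$, and $s_k=-1$ otherwise. Put
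$p_k=1$ if $z_k\equiv h'\pmod2$, and $p_k=-1$ otherwise. Let
$v_k=s_1+\cdots+s_k$ and $u_k=p_1+\cdots+p_k$.

Condition (i) says that, for every $j$, the terms $z_{2j-1}$ and $z_{2j}$ come
from different partitions and $z_{2j}-z_{2j+1}$ is odd. Equivalently, there is
a sign $\varepsilon$ such that
\begin{equation}\label{eq:uv}
v_k=0\ \text{ for all even }k,\qquad u_k=\varepsilon\ \text{ for all odd }k.
\end{equation}
The terms with $s_k=p_k$ are those coming from $X$ or $X'$, and the others come
from $Y$ or $Y'$. So $(u_k+v_k)/2$ and $(u_k-v_k)/2$ are the partial sums of
the signs $p$ along these two subsequences. Since $u$ and $v$ move by steps
$\pm1$, condition \eqref{eq:uv} holds if and only if both partial sums always
lie in $\{0,\varepsilon\}$. This means that in each subsequence the signs $p$
alternate, starting with $\varepsilon$.

For $\varepsilon=1$ the last condition reads
\[
X'_1>X_1>X'_2>X_2>\cdots\qquad\text{and}\qquad Y_1>Y'_1>Y_2>Y'_2>\cdots.
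\]
For large indices these inequalities force $h'=h+1$, and they then say exactly
that $\xi\prec\xi'$ and $\eta\succ\eta'$. The case $\varepsilon=-1$ gives the
other alternative in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:walk}]
By Corollary \ref{cor:fixed}, a fixed multisegment amounts to a balanced
sequence $(\lambda^i)$. Let $\lambda^i$ correspond to $(h_i,\xi^i,\eta^i)$ with
$h_i\equiv i\pmod2$. By Lemma \ref{lem:quot}, balanced sequences correspond
bijectively to the following data, in which almost all partitions are empty:
\begin{itemize}
\item a walk $h$;
\item a sequence $(\xi^i)$ with $\xi^i\prec\xi^{i+1}$ if $\varepsilon_i=1$, and
$\xi^i\succ\xi^{i+1}$ if $\varepsilon_i=-1$;
\item a sequence $(\eta^i)$ satisfying the same conditions for the signs
$-\varepsilon_i$.
\end{itemize}

We apply the Robinson--Schensted--Knuth correspondence for Ferrers shapes
\cite{Fo,Kr}. For given signs, it is a bijection from the sequences $(\xi^i)$
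as above to the finite multisets of pairs $r<r'$ with $\varepsilon_r=1$ and
$\varepsilon_{r'}=-1$. Under it, $|\xi^i|$ is the number of pairs with
$r<i\leq r'$. It is computed on any interval of indices which contains all
non-empty terms in its interior. One repeatedly exchanges a rising step with a
falling step that follows it, replacing $\sigma\prec\rho\succ\sigma'$ by
$\sigma\succ\tau\prec\sigma'$ as in \eqref{eq:local}. The multiplicity of this
pair of steps is $\rho_1-\max(\sigma_1,\sigma'_1)$.

Identify the pair $r<r'$ with the segment $[r+1,r']$. Then $(\xi^i)$ gives an
arbitrary multiset of segments $[a,b]$ with
$(\varepsilon_{a-1},\varepsilon_b)=(1,-1)$. In the same way $(\eta^i)$ gives an
arbitrary multiset of segments with $(\varepsilon_{a-1},\varepsilon_b)=(-1,1)$.
Let $\n$ be their sum. Its weight is $c_i=|\xi^i|+|\eta^i|$, so \eqref{eq:wt}
follows from \eqref{eq:size}.
\end{proof}

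\begin{remark}
The number $\binom{h+1}2-\binom{h-1}2=2h-1$ is odd. So in \eqref{eq:wt} the
value of $h_i$ and the parity of $d_{i+1}$ determine $h_{i+1}$. Consequently at
most one walk is compatible with a given weight $d$. If there is none, no
multisegment of weight $d$ is fixed.
\end{remark}

\begin{example}
Let $(d_1,d_2,d_3)=(2,2,2)$, with the other $d_i$ equal to zero. The walk
alternates between $0$ and $1$, and the admissible segments are those of odd
length. So $\n$ is $[1,3]$ or $[1,1]+[2,2]+[3,3]$, and there are two fixed
multisegments. Their balanced sequences are $((2),(2),(2))$ and
$((2),(1,1),(2))$, and they are
\[
[1,3]+[1,1]+[2,2]+[3,3]\qquad\text{and}\qquad[1,1]+[1,2]+[2,3]+[3,3].
\]
For the weight $(1,3,1)$ we get $(h_1,h_2,h_3)=(-1,-2,-1)$ and $\n=\emptyset$.
The only fixed multisegment is $[1,2]+[2,2]+[2,3]$.
\end{example}

\appendix
\section{}\label{app}

We return to arbitrary $e$ and count the fixed multisegments. Take variables
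$(z_i)_{i\in I}$. Put $z^d=\prod_iz_i^{d_i}$ and $z^{[a,b]}=z_a\cdots z_b$, and
for finite $e$ put $q=\prod_{i\in I}z_i$. Let $\mathrm{fix}(d)$ be the number
of fixed multisegments of weight $d$.

\begin{theorem}\label{th:count}
We have
\[
\sum_d\mathrm{fix}(d)\,z^d=
\prod_{j\geq1}\big(1+(-1)^{ej}q^j\big)\ 
\prod_\Delta\frac1{1+(-1)^{l(\Delta)}z^\Delta},
\]
where $\Delta$ runs over the segments modulo translation by $e$, and the first
product is omitted if $e=\infty$.
\end{theorem}

\begin{proof}
Give a symbol the sign $(-1)^{\sum_i|\nu^i|}$, and let $\Sigma$ be the signed
generating function of all symbols by weight. We compute $\Sigma$ in two ways.

First fix $(\lambda^i)$ and sum over each $\nu^i_j\in[L^i_j,U^i_j]$ separately.
The result is zero unless $(\lambda^i)$ is balanced, and then it is
$(-1)^{\sum_{i,j}L^i_j}$. Since
$L^i_j+U^i_{j+1}=\lambda^i_{j+1}+\lambda^{i+1}_{j+1}$, a balanced sequence
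satisfies
\[
\sum_iL^i_j\equiv\sum_iU^i_{j+1}\equiv\sum_iL^i_{j+1}\pmod2.
\]
These sums vanish for large $j$, so they are all even. Hence $\Sigma$ is the
generating function of the balanced sequences.

Next, in $S(\m)$ each translation class of segments $\Delta$ of $\m$
contributes $l(\Delta)-1$ to $\sum_i|\nu^i|$. By Theorem \ref{th:main}, the
signed generating function of the tight symbols is therefore
\[
\Pi=\prod_\Delta\big(1+(-1)^{l(\Delta)}z^\Delta\big)^{-1}.
\]
For $e=\infty$ we have $\Sigma=\Pi$, and Corollary \ref{cor:fixed} ends the
proof.

Let $e$ be finite. Let $A_j$ add $1$ to the first $j$ parts of every
$\lambda^i$ and every $\nu^i$. Let $B_j$ add $1$ to the first $j$ parts of
every $\lambda^i$ and the first $j-1$ parts of every $\nu^i$. Both operations
multiply $z^d$ by $q^j$. Among the differences $\nu^i_k-L^i_k$ and
$U^i_k-\nu^i_k$, the operation $A_j$ raises each $\nu^i_j-L^i_j$ by one, $B_j$
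raises each $U^i_j-\nu^i_j$ by one, and nothing else changes.

It follows that every symbol is obtained from a unique tight symbol by a unique
monomial in the $A_j$. As $A_j$ multiplies the sign by $(-1)^{ej}$,
\[
\Sigma=\Pi\,\prod_{j\geq1}\big(1-(-1)^{ej}q^j\big)^{-1}.
\]
Likewise, every symbol with $S=S^\dagger$ is obtained from a unique reduced one
by a unique monomial in the $A_jB_j$. These symbols correspond to the balanced
sequences, so
\[
\Sigma=\Big(\sum_d\mathrm{fix}(d)\,z^d\Big)\prod_{j\geq1}(1-q^{2j})^{-1}.
\]
Comparing the two expressions gives the formula.
\end{proof}

\begin{corollary}
Let $e$ be finite, and let $\mathrm{fix}_e(n)$ be the number of fixed
multisegments with $\sum_id_i=n$.
\begin{itemize}
\item If $e$ is odd, $\mathrm{fix}_e(n)$ is the number of $e$-tuples of
self-conjugate partitions of total size $n$, the first of which has no diagonal
hook of length divisible by $e$.
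\item If $e$ is even, $\mathrm{fix}_e(n)$ is the number of tuples of total size
$n$ made of $e$ self-conjugate partitions and one partition into distinct
multiples of $e$.
\end{itemize}
\end{corollary}

\begin{proof}
Counted by their diagonal hooks, self-conjugate partitions have generating
function
\[
s(z)=\prod_{k\geq1}(1+z^{2k-1})=\prod_{k\geq1}\big(1+(-z)^k\big)^{-1}.
\]
Set every $z_i$ equal to $z$ in Theorem \ref{th:count}. There are $e$ classes
of segments of each length. So we obtain $s(z)^e/s(z^e)$ for $e$ odd, and
$s(z)^e\prod_{j\geq1}(1+z^{ej})$ for $e$ even.
\end{proof}

For an odd prime $e$, the factor $s(z)/s(z^e)$ is the generating function of
the fixed points of the Mullineux map, found by G.~Andrews and J.~Olsson
\cite{AO}.

\end{document}
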